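\documentclass[12pt]{article}
\usepackage{lmodern}
\usepackage[margin=.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DC}{\mathcal{DC}_2}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Real almost reducibility of differentiable quasi-periodic cocycles: the optimal arithmetical condition}
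\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the frequency vectors for which every real, $\CC^\infty$ and almost reducible quasi-periodic cocycle is almost reducible by real conjugations after a period doubling. For cocycles of dimension at most three, all frequency vectors have this property. In higher dimension it is equivalent to a Diophantine condition on pairs of independent integer vectors, which is automatic for two frequencies. For any other frequency vector we construct a counterexample which persists on every finite covering of the torus.
\end{abstract}

\section{Introduction}

Throughout the paper, the coordinates of $\omega\in\R^d$ are rationally independent, $\T^d=\R^d/\Z^d$, and maps are of class $\CC^\infty$. A map $A:\T^d\to gl(n,\C)$ generates a quasi-periodic cocycle $X_{\omega,A}$ of dimension $n$ through
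\[
\frac{d}{dt}X^t_{\omega,A}(\theta)=A(\theta+t\omega)X^t_{\omega,A}(\theta),\qquad X^0_{\omega,A}(\theta)=I .
\]
The cocycle is \textit{real} when the entries of $A$ are real. We write $\partial_\omega$ for the derivative along $\omega$, and $A_q(\theta)=A(q\theta)$ for an integer $q\ge1$. Passing from $X_{\omega,A}$ to $X_{\frac\omega q,A_q}$ amounts to lifting the cocycle to $\R^d/(q\Z)^d$; for $q=2$ this is the \textit{period doubling}.

Following Chatal, Chavaudret and Eliasson \cite{CCE}, we call $X_{\omega,A}$ \textit{almost reducible} when one can find $Z_j:\T^d\to Gl(n,\C)$, $F_j:\T^d\to gl(n,\C)$ and constant matrices $B_j$ with
\begin{equation}\label{AR}
\partial_\omega Z_j=AZ_j-Z_j(B_j+F_j),\qquad
\lim_{j\to\infty}\Vert Z_j^{\pm1}\Vert_{\CC^r}^m\Vert F_j\Vert_{\CC^r}=0\quad\forall r,m\in\N .
\end{equation}
It is \textit{real almost reducible} when $A$, $Z_j$ and $B_j$ are moreover real. It is \textit{reducible}, or \textit{real reducible}, when the same holds with $F_j=0$.

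Chavaudret \cite{C11} showed that, whatever $\omega$ is, a real cocycle which is reducible becomes real reducible after a period doubling. The doubling is needed in general. For almost reducibility, the following is known.

\begin{theorem}[\cite{CCE}]\label{old}
Assume that $\omega$ is Diophantine. For every real cocycle $X_{\omega,A}$ which is almost reducible, $X_{\frac\omega2,A_2}$ is real almost reducible.
\end{theorem}

The article \cite{CCE} leaves open whether an arithmetical condition is needed, even in the case where the matrices $B_j$ are already real. The answer turns out to depend only on simultaneous small divisors.

\begin{definition}
We write $\omega\in\DC$ if there are $\kappa,\tau>0$ such that
\[
\max\big(|\langle k,\omega\rangle|,|\langle l,\omega\rangle|\big)\ge\frac{\kappa}{\max(|k|,|l|)^\tau}
\qquad\text{for all linearly independent }k,l\in\Z^d .
\]
\end{definition}

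Our main result is the following.

\begin{theorem}\label{main}
Let $\omega\in\R^d$ be rationally independent and let $n\ge1$.
\begin{enumerate}[(a)]
\item Assume that $\omega\in\DC$ or that $n\le3$. For every real cocycle $X_{\omega,A}$ of dimension $n$ which is almost reducible, $X_{\frac\omega2,A_2}$ is real almost reducible.
\item Assume that $\omega\notin\DC$ and that $n\ge4$. There is a real cocycle $X_{\omega,A}$ of dimension $n$ which is almost reducible, with real matrices $B_j$, and such that $X_{\frac\omega q,A_q}$ is not real almost reducible for any $q\ge1$.
\end{enumerate}
\end{theorem}

The condition $\DC$ is void for $d=1$, and for $d=2$ it follows from Cramer's rule. It holds as soon as $(\omega_1,\dots,\omega_{d-1})$ is Diophantine, however Liouvillean $\omega$ may be: apply the Diophantine inequality to $l_dk-k_dl$, or to $k$ if $k_d=l_d=0$. On the other hand, for $d\ge3$ it fails on a residual set, because the vectors violating the inequality for given $\kappa,\tau$ form an open set containing $\mathbb Q^d$. Hence:

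\begin{corollary}
The Diophantine assumption can be removed from Theorem \ref{old} if and only if $d\le2$ or $n\le3$. For $d\ge3$ and $n\ge4$, the conclusion of that theorem fails for generic $\omega$.
\end{corollary}

Almost reducibility is usually obtained for cocycles close to a constant. See \cite{E92} and \cite{C13} for Diophantine frequencies (the latter also preserves real structures, up to a period doubling), and \cite{HY12} for analytic $sl(2,\R)$ systems with two arbitrary frequencies. Like Theorem \ref{old}, Theorem \ref{main} involves no smallness assumption. It concerns the class $\CC^\infty$ and the definition \eqref{AR}; we make no claim about analytic counterexamples.

\subsection{About the proof}

In section \ref{scales} we work modulo sequences which are smaller than any negative power of the size of the conjugations. Almost reducibility then becomes reducibility, and the constants form an algebraically closed field, so that Jordan normal forms require no estimates. This field is Robinson's field of asymptotic numbers, and the functions form an algebra of Colombeau type (see \cite{TV08}). The few facts that we need about them are proved here.

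In section \ref{real} we follow \cite{CCE} in studying $U=Z^{-1}\bar Z$ and in shifting the eigenvalues of $B$ by half-frequencies. At a given scale a Liouvillean vector looks resonant, so $U$ need not become constant. It defines a real vector bundle over a torus, whose dimension is the number of independent resonances, and the problem is to trivialize this bundle. Under $\DC$ the torus is at most a circle, and a double covering is enough.

With two resonances the bundle can be a pull-back of $TS^2$, which is trivial over $\C$ but remains non trivial over $\R$ on every finite covering. (Topological obstructions to a different property, dominated splitting, appear in \cite{DK}.) This excludes real conjugations at the scales where the double resonance is visible. These scales can be arbitrarily sparse, and all the others must be excluded too. By section \ref{growth}, it is enough for this that the cocycle grow faster than polynomially in between.

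Both features are built in section \ref{example}, by successive conjugations in the manner of Anosov and Katok \cite{AK70}. The growth is sustained by exponentially small perturbations, placed where the previous conjugation amplifies them. Related mechanisms were used by Young \cite{Y97} and by Wang and You \cite{WY13} in the study of Lyapunov exponents. The proof of Theorem \ref{main} is completed in section \ref{proof}.

\subsection{Notations}

Matrices carry the Euclidean operator norm, and $E_{ab}$ are the elementary matrices. For $k\in\Z^d$, $|k|=\sum|k_i|$. Balls and distances in $\R^d$ and $\T^d$ refer to the supremum norm. We use the submultiplicative version of the $\CC^r$-norm,
\[
\Vert f\Vert_r=\sum_{|\beta|\le r}\frac1{\beta!}\sup_\theta\Vert\partial^\beta f(\theta)\Vert .
\]
A map on $\R^d$ is \textit{$q$-periodic} if it is invariant under $(q\Z)^d$. For $Y$ with invertible values, set $\cA(Y)=(\partial_\omega Y)Y^{-1}$, so that
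\[
X^t_{\omega,\cA(Y)}(\theta)=Y(\theta+t\omega)Y(\theta)^{-1},\qquad \cA(YW)=\cA(Y)+Y\cA(W)Y^{-1}.
\]
The growth of a cocycle is measured by
\[
\Gamma_A(T)=\sup\{\Vert X^t_{\omega,A}(\theta)\Vert:\ |t|\le T,\ \theta\in\R^d\}.
\]
From topology we use that oriented plane bundles over a compact manifold are classified by their Euler class, and that the Euler number of $TS^2$ is $2$.

\section{Almost reducibility at a given scale}\label{scales}

Fix a non principal ultrafilter on $\N$. A property holds \textit{for most $\nu$} if it holds on a set of the ultrafilter. A \textit{scale} is a sequence $R=(R_\nu)$ of numbers $\ge2$ which tends to infinity.

\begin{definition}
Let $f=(f_\nu)$ be a sequence of matrix-valued maps with a common period. It is
\begin{itemize}
\item \textit{moderate} if for every $r$ there is $m$ such that $\Vert f_\nu\Vert_r\le R_\nu^m$ for most $\nu$;
\item \textit{negligible} if for all $r,m$ one has $\Vert f_\nu\Vert_r\le R_\nu^{-m}$ for most $\nu$;
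\item \textit{admissible} if it is moderate and has, for most $\nu$, a pointwise inverse which is moderate.
\end{itemize}
We write $f\approx g$ when $f-g$ is negligible.
\end{definition}

These terms apply in particular to sequences of numbers, of integer vectors and of constant matrices. The index $\nu$ will generally be omitted. Moderate sequences are stable under sums, products, derivatives and composition with moderate integer matrices, and the negligible ones form an ideal stable under the same operations. By Cramer's rule, a moderate square matrix $Z$ is admissible if and only if $\inf_\theta|\det Z(\theta)|$ is not negligible. In particular, admissibility is unaffected by negligible changes.

Let $\K$ be the ring of moderate complex numbers modulo the negligible ones. A number which is not negligible satisfies $|x_\nu|>R_\nu^{-m}$ for some $m$ and most $\nu$, so $\K$ is a field. The roots of a monic polynomial with moderate coefficients are moderate, so $\K$ is algebraically closed. The real sequences form a subfield, which is totally ordered by the sign for most $\nu$.

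\begin{lemma}\label{fourier}
A moderate sequence $f$ is negligible as soon as one of the following holds:
\begin{enumerate}[(i)]
\item $\Vert f\Vert_0\approx0$;
\item the Fourier coefficient $\hat f(k)$ is negligible for every moderate sequence $k$ in $\Z^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), use the interpolation inequality $\Vert f\Vert_r^2\le C_r\Vert f\Vert_0\Vert f\Vert_{2r}$. In case (ii), let $k_\nu$ maximize $\Vert\hat f_\nu(k)\Vert$. Then
\[
\Vert f\Vert_0\le\Vert\hat f(k)\Vert^{\frac12}\sum_{l\in\Z^d}\Vert\hat f(l)\Vert^{\frac12}\le C\Vert\hat f(k)\Vert^{\frac12}\Vert f\Vert_{2d+2}^{\frac12},\qquad |k|\,\Vert\hat f(k)\Vert\le C\Vert f\Vert_1 .
\]
If $f$ were not negligible, then by (i) and the first inequality $\hat f(k)$ would not be negligible. The second inequality would make $k$ moderate, contradicting (ii).
\end{proof}

\begin{lemma}\label{reform}
The cocycle $X_{\frac\omega q,A_q}$ is almost reducible if and only if there are a scale, an admissible $q$-periodic $Z$ and a moderate constant $B$ such that
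\begin{equation}\label{red}
\partial_\omega Z\approx AZ-ZB .
\end{equation}
For real $A$, it is real almost reducible if and only if this holds with real $Z$ and $B$.
\end{lemma}

\begin{proof}
By rescaling we may take $q=1$. Assume \eqref{AR}. For each $\nu\ge2$ choose $j$ so large that
\[
R_\nu:=\nu+\Vert Z_j\Vert_\nu+\Vert Z_j^{-1}\Vert_\nu\quad\text{satisfies}\quad R_\nu^\nu\Vert F_j\Vert_\nu\le1 .
\]
Along these indices $Z$ is admissible, $F$ is negligible, and $B=Z^{-1}(AZ-\partial_\omega Z)-F$ is moderate.

Conversely, \eqref{red} says that $F=Z^{-1}(AZ-\partial_\omega Z)-B$ is negligible. For each $j$ there is therefore an index $\nu$ with $(1+\Vert Z_\nu\Vert_j+\Vert Z_\nu^{-1}\Vert_j)^j\Vert F_\nu\Vert_j\le1/j$, and these indices give \eqref{AR}. Both constructions preserve reality.
\end{proof}

The next lemma describes the maps which are almost constant along the flow.

\begin{lemma}\label{reson}
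For any scale, there is a moderate sequence $\varpi$ of integer $d\times d$ matrices such that $\varpi\omega\approx0$ and such that every moderate $1$-periodic $f$ with $\partial_\omega f\approx0$ satisfies $f\approx f\circ\varpi$.

If $\omega\in\DC$, then $\varpi\theta=\langle p,\theta\rangle v$, where $p,v$ are moderate integer vectors and $\langle p,\omega\rangle\approx0$.
\end{lemma}

\begin{proof}
Let $s\ge0$ be maximal such that, for some moderate $M$ in $Gl(d,\Z)$, the first $s$ coordinates of $\omega'=M\omega$ are negligible. Note that $M^{-1}$ is moderate too.

Let $k$ be a moderate integer vector such that $k''=(k_{s+1},\dots,k_d)\neq0$ for most $\nu$. We claim that $\langle k,\omega'\rangle\not\approx0$. Otherwise the primitive vector $k''/\gcd(k'')$ has a negligible scalar product with $(\omega'_{s+1},\dots,\omega'_d)$. By B\'ezout's identity, applied to successive pairs of coordinates, this primitive vector is the first row of a matrix of $Gl(d-s,\Z)$ with entries at most $(2|k|)^d$. Letting this matrix act on the last $d-s$ coordinates contradicts the maximality of $s$.

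Set $\varpi=M^{-1}\diag(I_s,0)M$; then $\varpi\omega\approx0$. If $\partial_\omega f\approx0$, the map $g=f\circ M^{-1}$ satisfies $\langle k,\omega'\rangle\hat g(k)\approx0$ for all moderate $k$. By the claim and Lemma \ref{fourier}(ii), $\partial g/\partial\theta_a\approx0$ for $a>s$. Hence $f\approx f\circ\varpi$ by Lemma \ref{fourier}(i).

The first $s$ rows of $M$ are independent moderate vectors whose scalar products with $\omega$ are negligible, so $\DC$ forces $s\le1$. If $s=1$, take for $p$ the first row of $M$ and for $v$ the first column of $M^{-1}$. If $s=0$, take $p=v=0$.
\end{proof}

\section{Construction of real conjugations}\label{real}

In this section the scale is fixed and $A$ is real.

\subsection{Conjugation to a real matrix}

The first step requires no arithmetical condition. Below, $Z_a$ denotes a group of columns of $Z$.

\begin{proposition}\label{blocks}
Assume that \eqref{red} holds with a $1$-periodic admissible map. Then it holds with a $2$-periodic admissible $Z=(Z_0,Z_1,\dots,Z_p)$ and a real moderate matrix
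\[
B=\diag(B_0,\lambda_1I+J_1,\dots,\lambda_pI+J_p),
\]
where $Z_0$ is real and has an even number of columns (possibly none), and the $J_a$ are nilpotent Jordan matrices independent of $\nu$. Moreover, for $a\ge1$ there are $1$-periodic moderate maps $U_a$ with
\begin{equation}\label{Ua}
\bar Z_a\approx Z_aU_a,\qquad U_a\bar U_a\approx I,\qquad\partial_\omega U_a\approx0,\qquad J_aU_a\approx U_aJ_a .
\end{equation}
\end{proposition}

\begin{proof}
Let $\MM\subset\K$ be the group of the numbers $2i\pi\langle k,\omega\rangle$, where $k$ is a moderate integer vector. After a change of basis over $\K$, we have $B=\diag(B_a)$ with $B_a=\alpha_aI+J_a$. Multiplying $Z_a$ by $e^{2i\pi\langle k,\theta\rangle}$ subtracts $2i\pi\langle k,\omega\rangle$ from $\alpha_a$. After merging blocks, we may therefore assume that the $\alpha_a$ are distinct modulo $\MM$.

The map $U=Z^{-1}\bar Z$ satisfies $U\bar U=I$ and, since $A$ is real, $\partial_\omega U\approx BU-U\bar B$. For moderate $k$, the blocks of $U$ thus satisfy, over $\K$,
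\[
\big(2i\pi\langle k,\omega\rangle-\alpha_a+\bar\alpha_b\big)\hat U_{ab}(k)=J_a\hat U_{ab}(k)-\hat U_{ab}(k)J_b .
\]
The operator on the right is nilpotent. Hence
\begin{equation}\label{modes}
\hat U_{ab}(k)\approx0\quad\text{unless}\quad2i\pi\langle k,\omega\rangle\approx\alpha_a-\bar\alpha_b .
\end{equation}
By Lemma \ref{fourier}, $U_{ab}\approx0$ unless $\alpha_a-\bar\alpha_b\in\MM$. For each $b$, at most one index $a$ has this property, and one does because $U$ is admissible. Call it $b^*$; then $b^{**}=b$. From $U\bar U=I$ we get $U_{b^*b}\bar U_{bb^*}\approx I$ for all $b$. So the blocks $U_{b^*b}$ are square and admissible, and $\bar Z_b\approx Z_{b^*}U_{b^*b}$.

For each pair $b\ne b^*$, replace $Z_{b^*}$ by $\bar Z_b$, and then $(Z_b,\bar Z_b)$ by $(\Re Z_b,\Im Z_b)$. The map $Z$ stays admissible, and these columns satisfy \eqref{red} with the real matrix $\left(\begin{smallmatrix}\Re B_b&\Im B_b\\-\Im B_b&\Re B_b\end{smallmatrix}\right)$. Together they form $Z_0$.

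If $a=a^*$, write $\alpha_a-\bar\alpha_a\approx2i\pi\langle k,\omega\rangle$ and multiply $Z_a$ by $e^{i\pi\langle k,\theta\rangle}$. This replaces $\alpha_a$ by $\lambda_a=\Re\alpha_a$. The $1$-periodic map $U_a=e^{-2i\pi\langle k,\theta\rangle}U_{aa}$ satisfies the first two relations in \eqref{Ua}, as well as $\partial_\omega U_a\approx J_aU_a-U_aJ_a$. Finally $\partial_\omega U_a\approx0$ by \eqref{modes} and Lemma \ref{fourier}.
\end{proof}

\subsection{Trivialization on the double covering}

To make $Z_a$ real, we have to solve the equation $U_a\bar W\approx W$.

\begin{lemma}\label{triv}
Let $U$ be a moderate $1$-periodic $m\times m$ matrix with $U\bar U\approx I$ and $\partial_\omega U\approx0$. If $m=1$ or $\omega\in\DC$, there is a $2$-periodic admissible $W$ with $\partial_\omega W\approx0$ and $U\bar W\approx W$.
\end{lemma}

\begin{proof}
If $m=1$, then $|U|\approx1$. A smooth square root $W$ of $U/|U|$ on $\R^d$ is $2$-periodic and has the required properties.

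Assume $\omega\in\DC$. By Lemma \ref{reson}, $U(\theta)\approx u(\langle p,\theta\rangle)$, where $u(x)=U(xv)$ is moderate on $\T^1$ and $\langle p,\omega\rangle\approx0$. It is enough to find an admissible $2$-periodic $w$ on $\R$ with $u\bar w\approx w$, and to set $W(\theta)=w(\langle p,\theta\rangle)$.

The matrix $S=\bar uu$ satisfies $S\approx I$ and $\bar Su=uS$. Replacing $u$ by $uS^{-1/2}$, where the root is given by the binomial series, is a negligible change after which $\bar uu=I$ exactly. Then
\[
P(x)\xi=\tfrac12\big(\xi+u(x)\bar\xi\,\big)
\]
is an $\R$-linear projection of $\C^m=\R^{2m}$, with range $E_x=\{\xi:u(x)\bar\xi=\xi\}$ and kernel $iE_x$. In particular $\dim_\R E_x=m$. The orthogonal projection onto $E_x$ is $Q=P(P+P^T-I)^{-1}$. It is moderate, because
\[
(P+P^T-I)^2=I+(P-P^T)(P-P^T)^T\ge I .
\]

We use Kato's transport \cite[II, \S4.2]{Ka}: the solution of $T'=(Q'Q-QQ')T$, $T(0)=I$, is orthogonal and maps $E_0$ onto $E_x$. Since $\Vert T\Vert=1$, differentiating the equation gives moderate bounds on all the derivatives of $T$. Moreover $T(x+1)=T(x)T(1)$. The restriction of $T(2)=T(1)^2$ to $E_0$ is thus a rotation, which we write $e^{2L}$ with $L$ skew-symmetric and $\Vert L\Vert\le\pi/2$.

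Let $\xi_1,\dots,\xi_m$ be an orthonormal basis of $E_0$, and let $w(x)$ be the complex matrix with columns $T(x)e^{-xL}\xi_a$. It is $2$-periodic and moderate, and $u\bar w=w$. For $y,y'\in\R^m$ we have $|y|=|wy|=|Pw(y+iy')|$, and similarly for $y'$. Hence $\Vert w^{-1}\Vert\le2\Vert P\Vert$, and $w$ is admissible.
\end{proof}

\begin{lemma}\label{trivJ}
In Proposition \ref{blocks}, let $a\ge1$ and assume that $\omega\in\DC$ or that the Jordan blocks of $J_a$ have distinct sizes. Then $Z_a$ can be taken real, without changing $B$ or the other columns of $Z$.
\end{lemma}

\begin{proof}
Drop the index $a$, and let $m_e$ be the number of Jordan blocks of size $e$ in $J$. The real commutant of $J$ is the direct sum of a nilpotent ideal and of a subalgebra $\mathcal S\simeq\prod_egl(m_e,\R)$, which mixes the blocks of equal size. The projection onto $\mathcal S$ is an algebra homomorphism and preserves the determinant. The same holds after complexification.

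Since $J$ does not depend on $\nu$, a negligible change makes $U$ commute with $J$ exactly. Lemma \ref{triv} applies to each factor of the component $U_{\mathcal S}$ of $U$. It gives a $2$-periodic admissible $W_{\mathcal S}$, with values in $\mathcal S\otimes\C$, such that $\partial_\omega W_{\mathcal S}\approx0$ and $U_{\mathcal S}\bar W_{\mathcal S}\approx W_{\mathcal S}$. Set
\[
W=\tfrac12\big(W_{\mathcal S}+U\bar W_{\mathcal S}\big).
\]
Its component in $\mathcal S\otimes\C$ is $\approx W_{\mathcal S}$, so $W$ is admissible. It commutes with $J$ and satisfies $\partial_\omega W\approx0$ and $U\bar W\approx W$. Therefore $Z_aW$ satisfies the same equation as $Z_a$, and $\overline{Z_aW}\approx Z_aU\bar W\approx Z_aW$. We replace $Z_a$ by $\Re(Z_aW)$.
\end{proof}

\subsection{Multiple eigenvalues in low dimension}

For $n\le3$, the cases not covered by Lemma \ref{trivJ} are treated by the following proposition.

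\begin{proposition}\label{low}
Assume \eqref{red} with $Z$ admissible and $1$-periodic and with $B$ real. Assume that $U=Z^{-1}\bar Z$ satisfies $\partial_\omega U\approx0$, and that one of the following holds:
\begin{enumerate}[(i)]
\item $B=\lambda I$;
\item $n=3$, $B=\diag(\lambda,\lambda,\mu)$, $U\approx\diag(U',1)$ for some $U'$, and the last column $z$ of $Z$ is real.
\end{enumerate}
Then \eqref{red} holds with the same $B$ and with a real admissible $1$-periodic map.
\end{proposition}

\begin{proof}
Take $\varpi$ from Lemma \ref{reson} and set $G=Z\cdot(Z\circ\varpi)^{-1}$. Since $U\approx U\circ\varpi$ and $\varpi\omega\approx0$,
\begin{equation}\label{Greal}
\bar G\approx G,\qquad\partial_\omega G\approx AG-G\cdot(ZBZ^{-1})\circ\varpi .
\end{equation}
If $B\approx\lambda I$, the map $\Re G$ is a solution. So assume (ii) with $\mu\not\approx\lambda$. Reversing time if necessary, we may suppose that $\mu>\lambda$.

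\medskip
\noindent\textbf{Step 1: the direction of $z$ stabilizes.} Apply Lemma \ref{dich} of the appendix to $B-\frac{\lambda+\mu}2I$, with $\gamma=\frac{\mu-\lambda}2$. For most $\nu$, the vectors $\xi\in\C^3$ such that
\[
e^{-(\lambda_\nu+\mu_\nu)t/2}X^t_{\omega,A}(\theta)\xi\quad\text{is bounded for }t\le0
\]
form a line, whose angle with $z_\nu(\theta)$ is negligible uniformly in $\theta$. By their definition, the spaces attached to two indices $\nu$ are nested, so these lines do not depend on $\nu$. Consequently there is a fixed term $z_*$ of the sequence $(z_\nu)$ such that, for most $\nu$, the lines $\R z_\nu(\theta)$ and $\R z_*(\theta)$ make an angle at most $\pi/4$ for all $\theta$. The real plane bundles $z^\perp$ and $z_*^\perp$ are then isomorphic.

\medskip
\noindent\textbf{Step 2: the bundle $z_*^\perp$ is trivial.} Identify its Euler class in $H^2(\T^d,\Z)$ with a skew-symmetric integer matrix $e$. The invertible real matrix $\Re G$ maps $z\circ\varpi$ to $z$, so $z^\perp$ is isomorphic to its pull-back by $\varpi$. Hence $e=\pm\varpi^Te\varpi$, and $e\omega=\pm\varpi^Te\varpi\omega\approx0$. Since $e\omega$ does not depend on $\nu$, it is zero. By rational independence, $e=0$.

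\medskip
\noindent\textbf{Step 3: a real frame.} Fix a smooth unit section $w$ of $z_*^\perp$; then $|z\times w|\ge|z|/\sqrt2$. The projection $\Pi=ZE_{33}Z^{-1}$ onto $\C z$ satisfies $\bar\Pi\approx\Pi$, because $UE_{33}\approx E_{33}U$. The matrix
\[
V=\big((I-\Pi)w,\ (I-\Pi)(z\times w),\ z\big)
\]
has determinant $\pm|z\times w|^2$, so it is admissible. It satisfies $\bar V\approx V$ and $ZBZ^{-1}V=VB$. By \eqref{Greal}, the real part of $G\cdot(V\circ\varpi)$ is a solution.
\end{proof}

\section{Growth of almost reducible cocycles}\label{growth}

We call $X_{\omega,A}$ \textit{subexponential} if $\log\Gamma_A(T)=o(T)$ as $T\to\infty$. The two results of this section are used for the counterexample.

\begin{proposition}\label{modgrowth}
Let $X_{\omega,A}$ be subexponential and assume \eqref{red} with an admissible $q$-periodic $Z$. Then $\Gamma_A(T)$ is moderate for every moderate $T>0$.
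\end{proposition}

\begin{proof}
We first show that the eigenvalues of $B$ in $\K$ have zero real part. Otherwise, reversing time if necessary, the largest real part $\lambda$ is positive. Let $\lambda'$ be the maximum of $0$ and of the real parts smaller than $\lambda$, and set $\mu=\frac{\lambda+\lambda'}2$ and $\gamma=\frac{\lambda-\lambda'}2$. After a change of basis over $\K$, we have $B=\Delta+\frac\gamma8J$, where $J$ is a nilpotent Jordan matrix and $\Delta$ is diagonal, its entries having real part $\mu+\gamma$ or at most $\mu-\gamma$.

Fix an index $\nu$ for which the error $F=Z^{-1}(AZ-\partial_\omega Z)-B$ has norm at most $\gamma/8$. Lemma \ref{dich}, applied to $\Delta-\mu I$, gives $\xi\ne0$ with $X^t_{\omega,A}(0)\xi=O(e^{\mu t})$ as $t\to-\infty$. This is impossible, since $\mu>0$ and $|X^t_{\omega,A}(0)\xi|\ge|\xi|/\Gamma_A(|t|)$.

We may thus take $B$ in Jordan normal form with purely imaginary diagonal, so that $\Gamma_B(T)\le n(1+T)^n$. As $F$ is negligible, Lemma \ref{duh} gives $\Gamma_{B+F}(T)\le2\Gamma_B(T)$ for most $\nu$. Finally $\Gamma_A\le\Vert Z\Vert_0\Vert Z^{-1}\Vert_0\,\Gamma_{B+F}$.
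\end{proof}

\begin{proposition}\label{sum}
Let $X_{\omega,A}$ be real and subexponential, and let $\tilde A=\diag(A,I_p)$. If $X_{\frac\omega q,\tilde A_q}$ is real almost reducible, then so is $X_{\frac\omega q,A_q}$.
\end{proposition}

\begin{proof}
Let $\partial_\omega Z\approx\tilde AZ-ZB$, with $Z$ and $B$ real and $Z$ admissible and $q$-periodic. The set of eigenvalues of $B$ with real part $1$ is stable under conjugation. After a real change of basis over $\K$, we therefore have $B=\diag(B',B'')$, where $B''$ carries exactly these eigenvalues. Split the rows of $Z$ according to $\tilde A$ and its columns according to $B$. Then
\[
\partial_\omega Z_{21}\approx Z_{21}(I-B'),\qquad\partial_\omega Z_{12}\approx AZ_{12}-Z_{12}B'' .
\]
As $I-B'$ has no purely imaginary eigenvalue, Lemma \ref{fourier}(ii) gives $Z_{21}\approx0$.

Let $w$ be moderate, let $\Re\alpha=1$, and assume that $g=\partial_\omega w-(A-\alpha I)w$ is negligible. Since the cocycle is subexponential,
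\[
w(\theta)=\int_0^\infty e^{-\alpha t}X^t_{\omega,A}(\theta-t\omega)\,g(\theta-t\omega)\,dt
\]
and $\Vert w\Vert_0\le C\Vert g\Vert_0$, so $w\approx0$. Triangularizing $B''$ over $\K$ and arguing column by column, we obtain $Z_{12}\approx0$. Hence $Z_{11}$ is square, real and admissible, and $\partial_\omega Z_{11}\approx AZ_{11}-Z_{11}B'$. We conclude by Lemma \ref{reform}.
\end{proof}

\section{Construction of the counterexample}\label{example}

In this section $\omega\notin\DC$; in particular $d\ge3$. Permuting the coordinates and rescaling time does not affect Theorem \ref{main}, so we assume that
\[
\omega_d=1=\max_a|\omega_a| .
\]
The constants $C_r$ depend only on $r$, on $d$ and on fixed cut-off functions.

\subsection{A derivative of non zero degree}

\begin{lemma}\label{degree}
There is $h=(h_1,h_2,h_3):\T^2\to\R^3$ such that
\begin{enumerate}[(i)]
\item $h_1(x,y)=h_2(x,y)=0$ for $|x|\le\frac18$;
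\item for all $\rho\in[-1,1]$, the map $f_\rho=\partial_xh+\rho\,\partial_yh$ does not vanish, and $f_\rho/|f_\rho|:\T^2\to S^2$ has degree $\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi:\T^1\to\R$ be supported in $[-\frac1{16},\frac1{16}]$, with $\chi(x)=x$ near $0$. Set
\[
h_1+ih_2=\chi(x-\tfrac14)e^{2i\pi y}+\chi(x+\tfrac14),\qquad h_3=\sin2\pi x .
\]
The third component of $f_\rho$ has simple zeros in $x$ at $x=\pm\frac14$, and no others. Moreover $f_\rho(\frac14,y)=(\cos2\pi y,\sin2\pi y,0)$ and $f_\rho(-\frac14,y)=(1,0,0)$. So $f_\rho$ does not vanish, and $(-1,0,0)$ is a regular value of $f_\rho/|f_\rho|$ whose only preimage is $(\frac14,\frac12)$.
\end{proof}

\subsection{An amplification lemma}

Let $D(s)=\diag(e^s,e^{-s})$.

\begin{definition}
A map $V:\T^d\to Sl(2,\R)$ is \textit{of type $(L,s)$} if there are $\theta_0\in\T^d$ and $0<T\le L$ such that $V=D(s)$ on the open ball $O_+$ of centre $\theta_0$ and radius $1/L$, and $V=D(-s)$ on the open ball $O_-$ of centre $\theta_0+T\omega$ and the same radius.
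\end{definition}

The next lemma increases $s$ by as much as $L/2$, at a cost of order $e^{-2s}$ on $\cA(V)$.

\begin{lemma}\label{amplify}
Let $L$ be large enough, depending only on $d$, and let $L'=e^{(\log L)^2}$. Assume that
\begin{equation}\label{noreturn}
\dist(p\omega,\Z^d)\ge8/L'\qquad\text{for all integers }1\le p\le L^{3d}.
\end{equation}
Let $V$ be of type $(L,s)$ and let $0\le\sigma\le L/2$. Then there is $W:\T^d\to Sl(2,\R)$ such that $VW$ is of type $(L',s+\sigma)$ and, for all $r$,
\[
\Vert W^{\pm1}\Vert_r\le C_re^\sigma(L')^{2r},\qquad\Vert\cA(VW)-\cA(V)\Vert_r\le C_re^{-2s}(L')^{r+1}.
\]
\end{lemma}

\begin{proof}
Set $P=\lceil L\rceil$ and $\delta=1/L'$.

\medskip
\noindent\textbf{A flow box.} Dirichlet's theorem, applied to $3P(\omega_1,\dots,\omega_{d-1})$, gives a multiple $t_*$ of $3P$ with
\[
3P\le t_*\le3P\lceil L^3\rceil^{d-1},\qquad\dist(t_*\omega,\Z^d)\le L^{-3}.
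\]
For large $L$ we have $(16P+2)t_*+1\le L^{3d}$. Consider the map into $\T^d$
\[
\Psi(t,y)=\theta_0+t\omega+(y,0),\qquad-1<t<(16P+2)t_*,\quad y\in(-4\delta,4\delta)^{d-1}.
\]
If $\Psi(t,y)=\Psi(t',y')$, then $t-t'$ is an integer and $\dist((t-t')\omega,\Z^d)<8\delta$. So $\Psi$ is injective by \eqref{noreturn}. In these coordinates $\partial_\omega=\partial_t$.

For $0\le p\le16P+1$, let $I_p^+$ and $I_p^-$ be the intervals of radius $\frac1{4L}$ centred at $pt_*$ and at $pt_*+T$. Since $t_*\ge3L$, the intervals $I_p^\pm$ lie to the left of the intervals $I_{p+1}^\pm$. Since $pL^{-3}+\frac1{4L}+4\delta<\frac1L$, we have
\begin{equation}\label{visits}
\Psi(t,y)\in O_\pm\qquad\text{for }t\in I_p^\pm .
\end{equation}

\noindent\textbf{A word of unipotent matrices.} For $b\in[0,1]$ and $x=1+b^2$, a direct computation gives
\[
\Delta(b):=\diag(x,x^{-1})=e^{-bxE_{12}}\,e^{-(b/x)E_{21}}\,e^{bE_{12}}\,e^{bE_{21}} .
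\]
Inverting, $\Delta(b)^{-1}$ is a product of the same kind. We can thus write
\[
I=\Delta^P\cdot I\cdot\Delta^{-2P}\cdot I\cdot\Delta^P=g_{16P+1}\cdots g_1g_0,\qquad g_p=e^{a_p(b)E_p},
\]
where $E_p\in\{E_{12},E_{21}\}$, and the $a_p$ belong to a fixed finite set of smooth functions vanishing at $b=0$. The two factors $I$ correspond to $a_{4P}=a_{12P+1}=0$.

Let $\vartheta_p(t)$ go from $0$ to $1$ inside $I_p^+$ if $E_p=E_{21}$, and inside $I_p^-$ if $E_p=E_{12}$. We take it constant on each side of this interval, with $r$-th derivative at most $C_rL^r$. Define
\[
w(t,b)=e^{\vartheta_{16P+1}(t)a_{16P+1}(b)E_{16P+1}}\cdots e^{\vartheta_0(t)a_0(b)E_0}.
\]
Then $w=I$ for $b=0$ and near both ends of the time interval. When $\vartheta_p'(t)\ne0$, all the factors of larger index equal $I$, so
\begin{equation}\label{logder}
(\partial_tw)w^{-1}=\sum_p\vartheta_p'(t)a_p(b)E_p .
\end{equation}

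\noindent\textbf{Definition of $W$.} Choose $b_0\in[0,1]$ with $P\log(1+b_0^2)=\sigma$. Let $\beta:\R^{d-1}\to[0,1]$ be a fixed function, equal to $1$ on $[-2,2]^{d-1}$ and supported in $[-3,3]^{d-1}$. Set
\[
W(\Psi(t,y))=w\big(t,b_0\beta(y/\delta)\big),
\]
and $W=I$ outside the flow box. This map is smooth.

The ball of radius $\delta$ centred at $\Psi(4Pt_*,0)$ lies in $\Psi(I_{4P}^+\times[-2\delta,2\delta]^{d-1})$. There $V=D(s)$ and $W=\Delta(b_0)^P=D(\sigma)$. In the same way, $V=D(-s)$ and $W=D(-\sigma)$ on the ball of radius $\delta$ centred at $\Psi((12P+1)t_*+T,0)$. The time between the two centres is at most $L^{3d}\le L'$, so $VW$ is of type $(L',s+\sigma)$.

\medskip
\noindent\textbf{Estimates.} Near any time, $w$ is the product of at most four unipotent factors and of a power $\Delta(b)^p$ with $|p|\le P$. For $0\le b\le b_0$, the $r$-th derivative of this power is at most $C_rP^re^\sigma$. This gives the bound on $W$, and $W^{-1}$ is the adjugate of $W$.

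We have $D(s)E_{21}D(-s)=e^{-2s}E_{21}$ and $D(-s)E_{12}D(s)=e^{-2s}E_{12}$. By \eqref{visits} and \eqref{logder}, it follows that
\[
\cA(VW)-\cA(V)=V\cA(W)V^{-1}=e^{-2s}\cA(W).
\]
Finally $\Vert\cA(W)\Vert_r\le C_r(L')^{r+1}$ by \eqref{logder}.
\end{proof}

\subsection{Definition of the cocycle}

For $N\ge1$, let
\[
\eta(N)=\min\big\{\max(|\langle k,\omega\rangle|,|\langle l,\omega\rangle|):\ k,l\in\Z^d\text{ independent},\ |k|,|l|\le N\big\}>0 .
\]
Since $\omega\notin\DC$, for every $\tau$ there are arbitrarily large integers $N$ with $\eta(N)\le N^{-\tau}$. We also have
\begin{equation}\label{transfer}
\dist(p\omega,\Z^d)\ge\eta(N)\qquad\text{for all integers }1\le p\le N/2 .
\end{equation}
Indeed, if $a\in\Z^d$ is closest to $p\omega$ and $(e_1,\dots,e_d)$ is the canonical basis, it suffices to take $k=pe_1-a_1e_d$ and $l=pe_2-a_2e_d$.

Choose a large integer $N_2$ with $\eta(N_2)\le N_2^{-4}$. For $j\ge2$, set $\eta_j=\eta(N_j)$ and
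\begin{equation}\label{first}
N_{j+1}=\text{the smallest integer }N\ge1/\eta_j\text{ such that }\eta(N)\le N^{-(j+1)^2}.
\end{equation}
Let $K_j=N_j^j$ and $c_j=K_j^{-8}$. Then
\begin{equation}\label{order}
\eta_j\le K_j^{-j},\qquad K_{j+1}\ge\eta_j^{-(j+1)} .
\end{equation}
Pick independent vectors $k_j,l_j$ of length at most $N_j$, with $\langle k_j,\omega\rangle=\eta_j$ and $\langle l_j,\omega\rangle=\rho_j\eta_j$, $|\rho_j|\le1$. Set $\Theta_j(\theta)=(\langle k_j,\theta\rangle,\langle l_j,\theta\rangle)\in\T^2$. Each stage of the construction consists of two factors.

\paragraph{The topological factor.} With the maps of Lemma \ref{degree}, define the $4\times4$ matrices
\[
H_j=\begin{pmatrix}I_3&c_j\eta_j^{-1}\,h\circ\Theta_j\\0&1\end{pmatrix},\qquad
\Phi_j=\begin{pmatrix}0&f_{\rho_j}\circ\Theta_j\\0&0\end{pmatrix}.
\]
They satisfy $\cA(H_j)=c_j\Phi_j$.

\paragraph{The growth factor.} Let $S=\log K_{j+1}$, and define (omitting the dependence on $j$)
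\[
L_0=\eta_j^{-1},\qquad L_{m+1}=e^{(\log L_m)^2},\qquad s_0=\min\big(S,L_0^{1/4}\big),\qquad s_{m+1}=\min\big(S,s_m+L_m/2\big).
\]
Let $m_j$ be the first index $m$ with $s_m=S$. The numbers $\ell_m=\log L_m$ satisfy $\ell_{m+1}=\ell_m^2$ and $\ell_m\ge\ell_0\ge j^2\log N_j$. If $N_2$ is large enough, then
\begin{equation}\label{sm}
s_m\ge\ell_m^3\ge j\ell_{m+1}\quad(m<m_j),\qquad\qquad s_m\ge j\ell_m\quad(m\le m_j).
\end{equation}
Indeed, for $m<m_j$ we have either $s_m=e^{\ell_0/4}$ (if $m=0$) or $s_m\ge\frac12e^{\sqrt{\ell_m}}$, which gives the first statement. The second follows from the first, and from $S\ge j\ell_0$ when $m=0$.

Fix $\zeta:\T^1\to[-1,1]$, supported in $[-\frac18,\frac18]$ and equal to $\pm1$ on the interval of radius $\frac1{32}$ centred at $\mp\frac1{16}$. The map
\[
V_{j,0}(\theta)=D\big(s_0\,\zeta(\langle k_j,\theta\rangle)\big)
\]
is of type $(L_0,s_0)$, with $T=L_0/8$, because $|k_j|\eta_j\le\frac1{32}$.

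Next we check \eqref{noreturn} for $L=L_m$ and $m<m_j$. The integer $N=\lceil2L_m^{3d}\rceil$ satisfies $1/\eta_j\le N\le L_m^{4d}$, and
\[
(j+1)\log N\le4d(j+1)\ell_m\le\ell_m^3\le s_m<S=(j+1)\log N_{j+1}.
\]
So $N<N_{j+1}$. By the minimality in \eqref{first}, and since $\ell_m\ge5d(j+1)^2$ for large $N_2$,
\[
\eta(N)>e^{-4d(j+1)^2\ell_m}\ge8e^{-\ell_m^2}=8/L_{m+1}.
\]
Now \eqref{transfer} gives \eqref{noreturn}. Hence Lemma \ref{amplify}, with $\sigma=s_{m+1}-s_m$, produces successively maps $V_{j,m}$ of type $(L_m,s_m)$ for all $m\le m_j$.

\paragraph{The conjugations.} We let $Sl(2,\R)$ act on the first two coordinates of $\R^4$, and define maps $\T^d\to Sl(4,\R)$ by
\[
Y_2=I,\qquad G_j=Y_jH_j,\qquad Y_{j+1}=G_jV_{j,m_j}.
\]

\subsection{Estimates}

\begin{proposition}\label{estimates}
The sequence $\cA(Y_j)$ converges in $\CC^\infty$ to a map $A:\T^d\to sl(4,\R)$, and $X_{\omega,A}$ is subexponential. For every $r$, and for all $j$ large enough depending on $r$,
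\begin{gather}
\Vert Y_j^{\pm1}\Vert_r\le K_j^3,\qquad\Vert A-\cA(G_j)\Vert_r\le3\eta_j^{1/2},\label{close}\\
\Gamma_A(T)^2\ge\min(T^j,K_{j+1})\qquad\text{for all }T\ge1/\eta_j .\label{fast}
\end{gather}
\end{proposition}

\begin{proof}
Fix $r$. All the inequalities below hold for large $j$, uniformly in $m$. We use repeatedly \eqref{order} and $N_j=K_j^{1/j}$.

\medskip
\noindent\textbf{Size of the conjugations.} We have $\Vert H_j^{\pm1}\Vert_r\le1+C_rc_j\eta_j^{-1}N_j^r\le\eta_j^{-1}$. By Lemma \ref{amplify},
\[
\Vert V_{j,m_j}^{\pm1}\Vert_r\le C_re^{S}(SN_j)^r\prod_{m=1}^{m_j}C_rL_m^{2r}\le e^{3S/2},
\]
because $\log N_j\le S/j$ and, by \eqref{sm}, $\ell_1+\dots+\ell_{m_j}\le2\ell_{m_j}\le2S/j$. Thus $\Vert(H_jV_{j,m_j})^{\pm1}\Vert_r\le K_{j+1}^2$. Since $K_{j+1}\ge K_j^{j}$, multiplying these bounds gives $\Vert Y_j^{\pm1}\Vert_r\le K_j^3$, the finitely many initial factors being absorbed. It follows that $\Vert G_j^{\pm1}\Vert_r\le L_0^2$.

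\medskip
\noindent\textbf{Convergence.} There are three kinds of increments. First,
\[
\Vert\cA(G_j)-\cA(Y_j)\Vert_r=c_j\Vert Y_j\Phi_jY_j^{-1}\Vert_r\le C_rK_j^{-2}N_j^r\le K_j^{-1}.
\]
Second, $\cA(V_{j,0})=s_0\eta_j\,\zeta'(\langle k_j,\theta\rangle)(E_{11}-E_{22})$. On its support $H_j-I$ is a multiple of $E_{34}$, by Lemma \ref{degree}(i). So $H_j$ commutes with $\cA(V_{j,0})$, and
\[
\Vert\cA(G_jV_{j,0})-\cA(G_j)\Vert_r=\Vert Y_j\cA(V_{j,0})Y_j^{-1}\Vert_r\le C_rK_j^6\eta_j^{3/4}N_j^r\le\eta_j^{1/2}.
\]
Third, for $m<m_j$, Lemma \ref{amplify} and $s_m\ge\ell_m^3$ give
\[
\Vert\cA(G_jV_{j,m+1})-\cA(G_jV_{j,m})\Vert_r\le C_rL_0^4e^{-2s_m}L_{m+1}^{r+1}\le e^{-s_m}.
\]
The increments of the third kind from index $m$ onwards add up to at most $2e^{-s_m}$. If there are any, then $s_0=\eta_j^{-1/4}$ and their total is at most $\eta_j^{1/2}$. Hence $\Vert\cA(Y_{j+1})-\cA(Y_j)\Vert_r\le2K_j^{-1}$. The limit $A$ therefore exists, and $\Vert A-\cA(Y_{j+1})\Vert_r\le3K_{j+1}^{-1}=3e^{-S}$. This yields \eqref{close}, as well as
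\begin{equation}\label{tail}
\Vert A-\cA(G_jV_{j,m})\Vert_0\le5e^{-s_m}\qquad(m\le m_j).
\end{equation}

\noindent\textbf{Upper bound on the growth.} By \eqref{close},
\[
\varepsilon_j:=\Vert Y_j^{-1}(A-\cA(Y_j))Y_j\Vert_0\le c_j\Vert\Phi_j\Vert_0+3K_j^6\eta_j^{1/2}\longrightarrow0 .
\]
Since $\Gamma_A(T)\le K_j^6e^{\varepsilon_jT}$ for all $T$ and all large $j$, the cocycle is subexponential.

\medskip
\noindent\textbf{Lower bound on the growth.} Let $m\le m_j$ and $A'=\cA(G_jV_{j,m})$. As $V_{j,m}$ is of type $(L_m,s_m)$,
\[
\Gamma_{A'}(L_m)\ge L_0^{-4}e^{2s_m}\ge e^{s_m}.
\]
Suppose that $\Gamma_A(L_m)\le e^{s_m/2}$. By \eqref{tail} and \eqref{sm}, $L_m\Gamma_A(L_m)\Vert A-A'\Vert_0\le5L_me^{-s_m/2}\le\frac12$. Lemma \ref{duh} then gives $\Gamma_{A'}(L_m)\le2e^{s_m/2}$, a contradiction. So $\Gamma_A(L_m)^2\ge e^{s_m}$.

Given $T\ge L_0$, take the largest $m\le m_j$ with $L_m\le T$. If $m<m_j$, then $e^{s_m}\ge L_{m+1}^j\ge T^j$ by \eqref{sm}. If $m=m_j$, then $e^{s_m}=K_{j+1}$. This proves \eqref{fast}.
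\end{proof}

\section{Proof of the main result}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Lemma \ref{reform} and Proposition \ref{blocks}, equation \eqref{red} holds at some scale with a real $B$ and a $2$-periodic $Z=(Z_0,\dots,Z_p)$. If $\omega\in\DC$, or if no $J_a$ has two Jordan blocks of the same size, Lemma \ref{trivJ} makes $Z$ real. We then conclude by Lemma \ref{reform}.

There remains the case where $n\le3$ and some $J_a$ has two blocks of the same size. Then $J_a=0$, and $Z_a$ has two or three columns. At most one other column is left. It cannot belong to $Z_0$, and Lemma \ref{trivJ} makes it real; we place it last. By \eqref{Ua}, the map $\theta\mapsto Z(2\theta)$ satisfies the assumptions of Proposition \ref{low} for the cocycle $X_{\frac\omega2,A_2}$. That proposition involves no further period doubling, and Lemma \ref{reform} ends the proof.
\end{proof}

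\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $A$ be given by Proposition \ref{estimates}. It suffices to treat $n=4$. Indeed, for $n>4$ the map $\diag(A,I_{n-4})$ inherits almost reducibility from $A$, and Proposition \ref{sum} applies to it.

\medskip
\noindent\textbf{Step 1: $X_{\omega,A}$ is almost reducible to real matrices.} Let $v=(1,i,0)$, and consider the complex $3\times3$ matrix with columns
\[
Q_\rho=\big(f_\rho,\ v,\ \overline{f_\rho\times v}\,\big).
\]
Since $f_\rho$ is real, $\det Q_\rho=|f_\rho\times v|^2\ge|f_\rho|^2$. So $Q_\rho^{\pm1}$ is bounded in every $\CC^r$-norm, uniformly in $\rho\in[-1,1]$. The map $\tilde Q_j=\diag(Q_{\rho_j}\circ\Theta_j,1)$ satisfies
\[
\Phi_j\tilde Q_j=\tilde Q_jE_{14},\qquad\Vert\tilde Q_j^{\pm1}\Vert_r\le C_rN_j^r,\qquad\Vert\partial_\omega\tilde Q_j\Vert_r\le C_r\eta_jN_j^r .
\]
Take $(K_j)$ as a scale. By \eqref{order} and \eqref{close}, $\eta_j$ is negligible, $Z_j=Y_j\tilde Q_j$ is admissible, and $A\approx\cA(Y_j)+c_jY_j\Phi_jY_j^{-1}$. Hence $\partial_\omega Z_j\approx AZ_j-Z_j\,c_jE_{14}$, and Lemma \ref{reform} applies, with the real matrices $c_jE_{14}$.

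\medskip
Assume now, for a contradiction, that $X_{\frac\omega q,A_q}$ is real almost reducible. Then there are a scale $R=(R_\nu)$, a real admissible $q$-periodic $Z$ and a real moderate $B$ satisfying \eqref{red}.

\medskip
\noindent\textbf{Step 2: a double resonance is visible at the scale $R$.} For large $\nu$, define $j=j(\nu)$ by
\[
\eta_{j-1}^{-1}\le R_\nu<\eta_j^{-1}.
\]
Then $j(\nu)\to\infty$. By Proposition \ref{modgrowth}, $\Gamma_A(T)$ is moderate whenever $T$ is. Inequality \eqref{fast} for the index $j-1$ gives $\min(R^{j-1},K_j)\le\Gamma_A(R)^2$. As $j\to\infty$, it follows that $K_j$ is moderate. For the index $j$ it gives, with \eqref{order},
\[
\Gamma_A(\eta_j^{-1})^2\ge\eta_j^{-j}>R^j .
\]
So $\eta_j^{-1}$ is not moderate, which means that $\eta_j$ is negligible.

From now on we omit the index $j(\nu)$. By \eqref{close}, $Y$ is admissible, $c^{-1}$ is moderate, and $A\approx\cA(YH)$.

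\medskip
\noindent\textbf{Step 3: $\Phi$ is almost conjugate to a constant by a real map.} We also have $A\approx\cA(Z)+ZBZ^{-1}$. Let $t>0$ be moderate. By Lemma \ref{duh} and Proposition \ref{modgrowth}, up to uniformly negligible errors $X^t_{\omega,A}(\theta)$ equals both
\[
Z(\theta+t\omega)e^{tB}Z(\theta)^{-1}\qquad\text{and}\qquad Y(\theta+t\omega)\Big(I+c\int_0^t\Phi(\theta+u\omega)\,du\Big)Y(\theta)^{-1}.
\]
Moreover $\Phi(\theta+u\omega)-\Phi(\theta)=O(\eta u)$. So the real admissible map $V=Y^{-1}Z$ satisfies, up to a uniformly negligible error,
\begin{equation}\label{mono}
V(\theta+t\omega)e^{tB}=\big(I+tc\,\Phi(\theta)\big)V(\theta).
\end{equation}

Choose an integer $a\ge1$ such that $\Vert V^{\pm1}\Vert_1\le R^a$ and $c^{-1}\le R^a$ for most $\nu$, and set $m=8a+1$. Dirichlet's theorem, applied to $\lceil R^m\rceil\omega/q$, gives a moderate $t\ge R^m$ with $\dist(t\omega,(q\Z)^d)\le qR^{-m}$. Then $V(\theta+t\omega)-V(\theta)=O(R^{a-m})$ and $(tc)^{-1}\le R^{a-m}$. By \eqref{mono}, the constant matrix $\Lambda=(tc)^{-1}e^{tB}$ is $O(R^{2a})$, and
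\[
V(\theta)\Lambda V(\theta)^{-1}=\Phi(\theta)+O(R^{4a-m}).
\]
We eliminate $\Lambda$ by using this relation at $\theta=0$. With $P(\theta)=V(\theta)V(0)^{-1}$, we obtain
\begin{equation}\label{conj}
P(\theta)\Phi(0)P(\theta)^{-1}=\Phi(\theta)+O(R^{-1}),
\end{equation}
uniformly in $\theta$ and for most $\nu$.

\medskip
\noindent\textbf{Step 4: the obstruction.} To a real $4\times4$ matrix of rank one and square zero, attach the plane $\ker\cap\,(\operatorname{im})^\perp\simeq\ker/\operatorname{im}$, which depends continuously on the matrix. Both $P\Phi(0)P^{-1}$ and $\Phi$ take values in this set of matrices, and $\Phi$ stays in a compact subset which does not depend on $\nu$. By \eqref{conj}, for a suitable $\nu$ the two corresponding plane bundles over $\R^d/(q\Z)^d$ are uniformly close, hence isomorphic.

The first bundle is trivialized by $P$. The second is the orthogonal complement of $f_\rho\circ\Theta$ in $\R^3$, that is, the pull-back of $TS^2$ by $(f_\rho/|f_\rho|)\circ\Theta$. By Lemma \ref{degree}, its real Euler class is represented by the constant form
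\[
\pm2\,d\langle k,\theta\rangle\wedge d\langle l,\theta\rangle .
\]
This form is not zero, since $k$ and $l$ are independent, and a non zero constant form on a torus is not exact. This contradiction completes the proof.
\end{proof}

\section{Appendix}

We recall, with their proofs, two classical facts about linear differential equations.

\subsection{Perturbation in finite time}

\begin{lemma}\label{duh}
If $T\,\Gamma_A(T)\Vert A-A'\Vert_0\le\frac12$, then $\Gamma_{A'}(T)\le2\Gamma_A(T)$ and
\[
\Vert X^t_{\omega,A'}-X^t_{\omega,A}\Vert_0\le2T\,\Gamma_A(T)^2\Vert A-A'\Vert_0\qquad\text{for }|t|\le T .
\]
\end{lemma}

\begin{proof}
By variation of constants,
\[
X^t_{\omega,A'}(\theta)-X^t_{\omega,A}(\theta)=\int_0^tX^{t-u}_{\omega,A}(\theta+u\omega)\,(A'-A)(\theta+u\omega)\,X^u_{\omega,A'}(\theta)\,du .
\]
The right-hand side is at most $T\,\Gamma_A(T)\Vert A-A'\Vert_0\,\Gamma_{A'}(T)$, and both statements follow.
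\end{proof}

\subsection{Persistence of an unstable space}

This is a special case of the roughness of exponential dichotomies \cite{Co}.

\begin{lemma}\label{dich}
Let $\gamma>0$, and let $\Delta=\diag(\Delta_+,\Delta_-)$ be a diagonal matrix, where the entries of $\Delta_+$ have real part $\ge\gamma$ and those of $\Delta_-$ have real part $\le-\gamma$. Let $F(t)$ be continuous, with $\Vert F(t)\Vert\le\delta\le\gamma/4$. For every $\xi$, the equation $x'=(\Delta+F)x$ has exactly one solution $x=(x_+,x_-)$ which is bounded on $(-\infty,0]$ and satisfies $x_+(0)=\xi$. Moreover $|x_-(0)|\le2\delta|\xi|/\gamma$.
\end{lemma}

\begin{proof}
Such solutions are the bounded solutions, on $(-\infty,0]$, of
\[
x_+(t)=e^{t\Delta_+}\xi+\int_0^te^{(t-u)\Delta_+}(Fx)_+(u)\,du,\qquad x_-(t)=\int_{-\infty}^te^{(t-u)\Delta_-}(Fx)_-(u)\,du .
\]
The linear part of the right-hand side has norm at most $2\delta/\gamma\le\frac12$ for the supremum norm. So there is a unique solution, and it is bounded by $2|\xi|$. The second equation gives the bound on $x_-(0)$.
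\end{proof}

\end{document}
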